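\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Cau}{\mathsf{C}}
\newcommand{\hl}{(-\Delta)^{\frac12}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of non-degeneracy]{A short proof of non-degeneracy for the
fractional and singular 1D Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R11 (30H10, 45G05)}
\keywords{Non-degeneracy, Liouville equation, Cauchy transform}

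\begin{abstract}
We give a short proof of the theorem of DelaTorre, Mancini, Pistoia and Provenzano
that the bubbles of the singular Liouville equation for the half-Laplacian on the
line are non-degenerate. A solution of the linearized equation determines a
holomorphic function on the half-plane, and we show that this function solves a
first-order linear ODE, which is integrated explicitly. The argument treats all
exponents at once and uses no spectral theory. On the line, it also removes the
finite energy assumption.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singular Liouville equation
\begin{equation}\label{eq:main}
\hl u=|x|^{\alpha-1}e^u\quad\text{in }\R,\qquad 0<\alpha<2 .
\end{equation}
Set $\theta:=\frac{\pi\alpha}{2}$. For every $\rho>0$, a solution is given by the
bubble
\[
u_\rho(x)=\ln\frac{2\alpha\rho\sin\theta}
{|x|^{2\alpha}+2\rho|x|^\alpha\cos\theta+\rho^2}.
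\]
There are no other solutions with $|x|^{\alpha-1}e^u\in L^1(\R)$, apart from
translates when $\alpha=1$; see \cite{DMR,GJM,DMPP}. We will not need this
classification. Writing $K:=|x|^{\alpha-1}e^{u_\rho}$, the linearization of
\eqref{eq:main} at $u_\rho$ is
\begin{equation}\label{eq:lin}
\hl\ph=K\ph\quad\text{in }\R ,
\end{equation}
and the scaling invariance of \eqref{eq:main} produces the solution
\[
z_\rho(x):=\partial_\rho u_\rho(x)=\frac1\rho\,
\frac{|x|^{2\alpha}-\rho^2}{|x|^{2\alpha}+2\rho|x|^\alpha\cos\theta+\rho^2}.
\]
Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:line}
Let $\alpha\in(0,1)\cup(1,2)$ and $\rho>0$. Every weak solution $\ph$ of
\eqref{eq:lin} with $\int_\R K\ph^2<+\infty$ is a real multiple of $z_\rho$.
\end{theorem}

DelaTorre, Mancini, Pistoia and Provenzano \cite[Theorem 1.1]{DMPP} proved this
under the additional assumption $(-\Delta)^{\frac14}\ph\in L^2(\R)$. They derived
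it from a local statement on the half-plane $\R^2_+=\{z=x+iy:\ y>0\}$. There the
bubble has the harmonic extension
\[
U_\rho(z)=\ln\frac{2\alpha\rho\sin\theta}{|z^\alpha-z_0|^2},
\qquad z_0:=-\rho e^{i\theta},
\]
where $\arg z\in[0,\pi]$, and the linearized problem reads
\begin{equation}\label{eq:Lin}
\Delta\Phi=0\quad\text{in }\R^2_+,\qquad
\partial_\nu\Phi=K\Phi\quad\text{on }\partial\R^2_+ .
\end{equation}
Our argument covers this statement, which is \cite[Theorem 1.2]{DMPP}, as well. The
interior weighted $L^2$ bound on $\Phi$ assumed in \cite{DMPP} is not needed.

\begin{theorem}\label{thm:plane}
Let $\alpha\in(0,1)\cup(1,2)$ and $\rho>0$. Every weak solution $\Phi$ of
\eqref{eq:Lin} with
$\int_{\R^2_+}|\nabla\Phi|^2+\int_{\partial\R^2_+}K\Phi^2<+\infty$ is a real
multiple of
\[
\partial_\rho U_\rho(z)=\frac1\rho\,\frac{|z|^{2\alpha}-\rho^2}{|z^\alpha-z_0|^2}.
\]
\end{theorem}

The proof rests on one application of the product rule. Equation \eqref{eq:lin}
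says that $\ph'+iK\ph$ is the boundary value of a holomorphic function $G$ on
$\R^2_+$. There is also an explicit bounded holomorphic function $S$ whose boundary
values satisfy $\im S=xK$ and $(xK)'=K\re S$. Hence, on the real line,
\[
(x\im G)'=(xK\ph)'=\re S\,\im G+\im S\,\re G=\im(SG).
\]
Taking Cauchy transforms gives
\begin{equation}\label{eq:ode}
(zG)'=SG\quad\text{in }\R^2_+ ,
\end{equation}
and the solutions of this ODE are the constant multiples of $S'$.

For $\alpha=1$, non-degeneracy follows from the explicit spectrum of the disk or of
the circle; see D\'avila, del Pino and Musso \cite{DdM} and Cozzi and Fern\'andez
\cite{CF}. For $\alpha\ne1$, the only earlier proof we know is the one in
\cite{DMPP}. Two conformal maps turn \eqref{eq:Lin} into a Steklov problem on the
intersection ($\alpha<1$) or the union ($\alpha>1$) of two disks. The relevant
eigenvalue is then shown to be simple, separately in the two cases, by means of
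Courant's nodal theorem and Rellich--Pohozaev identities; the second case also uses
Weinstock's inequality and spectral continuity with respect to the domain. None of
these steps appears below, and our main tool is the classical $L^q$ theory of the
Hilbert transform. On the other hand, the method of \cite{DMPP} also yields the
Morse index of $u_\rho$, which we do not address.

Reducing a nonlocal equation on the line to a complex ODE is a known idea. Amick and
Toland \cite{AT} used it for the Benjamin--Ono equation. G\'erard and Lenzmann
\cite[Lemma 4.1]{GL} combined it with Hardy spaces to classify the ground states of
the Calogero--Moser derivative NLS, a problem which can be recast as
\eqref{eq:main} with $\alpha=1$. The first-order form of the equation used in
Section \ref{sec:proof} appears, for the nonlinear problem, in Ahrend and Lenzmann
\cite{AL}. Finally, G\'alvez, Jim\'enez and Mira \cite{GJM} classify solutions of
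the nonlinear half-plane problem through the Schwarzian derivative of the developing
map. Their approach suggested \eqref{eq:ode}, which formally says that the first
variation of this Schwarzian vanishes. Our contribution is the direct derivation of
\eqref{eq:ode} for the singular linearized problem, and the resulting proof.

Section \ref{sec:prel} collects definitions and the properties of $S$. Section
\ref{sec:proof} reduces both theorems to a single first-order problem, and Section
\ref{sec:ode} solves it.

\section{Preliminaries}\label{sec:prel}

From now on $\alpha\in(0,2)$ and $\rho>0$ are fixed, and $\ph$, $\Phi$, $f$ are
real-valued. We use the notions of solution of \cite{DMPP}. Let $L_{\frac12}(\R)$
be the space of functions $\ph$ with $\ph/(1+x^2)\in L^1(\R)$. A weak solution of
\eqref{eq:lin} is a function $\ph\in L_{\frac12}(\R)$ with $K\ph\in L^1_{loc}(\R)$
and
\begin{equation}\label{eq:weak1}
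\int_\R\ph\,\hl\psi=\int_\R K\ph\,\psi
\qquad\text{for all }\psi\in C_c^\infty(\R).
\end{equation}
If $\nabla\Phi\in L^2(\R^2_+)$, then $\Phi$ is of class $W^{1,2}$ on every
half-disk, so it has a trace $\ph\in L^2_{loc}(\R)$. It is a weak solution of
\eqref{eq:Lin} if $K\ph\in L^1_{loc}(\R)$ and
\begin{equation}\label{eq:weak2}
\int_{\R^2_+}\nabla\Phi\cdot\nabla\chi=\int_\R K\ph\,\chi(\cdot,0)
\qquad\text{for all }\chi\in C_c^\infty(\overline{\R^2_+}).
\end{equation}

The weight $K$ is even and positive. It is $O(|x|^{\alpha-1})$ at the origin and
$O(|x|^{-\alpha-1})$ at infinity, so $K\in L^1\cap L^p$ for some $p>1$. Fix
$q:=\frac{2p}{p+1}\in(1,2)$. H\"older's inequality, applied to
$K^{1/2}\cdot K^{1/2}\ph$, shows that
\begin{equation}\label{eq:Lq}
\int_\R K\ph^2<+\infty\quad\Longrightarrow\quad K\ph\in L^1(\R)\cap L^q(\R).
\end{equation}

The Hilbert transform $\Hil$ is the Fourier multiplier with symbol $-i\sgn\xi$, and
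the Cauchy transform of $f\in L^q(\R)$ is
\[
\Cau f(z):=\frac1\pi\int_\R\frac{f(t)}{t-z}\,dt,\qquad z\in\C\setminus\R .
\]
The Hardy space $\mathcal H^q$ consists of the holomorphic functions $G$ on
$\R^2_+$ with $\sup_{y>0}\|G(\cdot+iy)\|_{L^q}<+\infty$. We use two textbook facts,
valid for $1<q<\infty$; see \cite[Chapter V]{Ti} and \cite[Chapter 11]{Du}.
\begin{itemize}
\item[(H1)] (M.~Riesz) $\Hil$ is bounded on $L^q(\R)$. For real $f\in L^q(\R)$ one
has $\Cau f\in\mathcal H^q$, and $\Cau f(\cdot+iy)\to-\Hil f+if$ almost everywhere
and in $L^q$ as $y\downarrow0$.
\item[(H2)] (Cauchy representation) Every $G\in\mathcal H^q$ has boundary values
$G|_\R\in L^q(\R)$ almost everywhere, and $G=\Cau(\im G|_\R)$ in $\R^2_+$.
\end{itemize}

The bubble enters the proof through the function
\[
S(z):=\alpha\,\frac{1-\zeta}{1+\zeta},\qquad\text{where}\quad
\zeta=\zeta(z):=-\frac{z^\alpha}{z_0}=\frac{e^{-i\theta}z^\alpha}{\rho}.
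\]

\begin{lemma}\label{lem:S}
The function $S$ is holomorphic in $\R^2_+$, bounded and continuous on
$\overline{\R^2_+}$, smooth there away from $0$, and locally absolutely continuous
on $\R$. For $z\ne0$,
\begin{equation}\label{eq:ric}
2zS'=S^2-\alpha^2\neq0,\qquad \re S=-\alpha\rho\,\partial_\rho U_\rho .
\end{equation}
Its boundary values $A:=\re S|_\R$ and $B:=\im S|_\R$ satisfy
\begin{equation}\label{eq:AB}
A=-\alpha\rho\,z_\rho,\qquad B=xK,\qquad B'=KA,\qquad
A'+KB=\frac{|S|^2-\alpha^2}{2x}.
\end{equation}
\end{lemma}

\begin{proof}
The values of $\zeta$ lie in the sector $|\arg\zeta|\le\theta<\pi$, which has
positive distance from $-1$. So $S$ is bounded, continuous, and smooth away from
$0$. Since $z\zeta'=\alpha\zeta$,
\[
2zS'=-\frac{4\alpha^2\zeta}{(1+\zeta)^2}=S^2-\alpha^2 .
\]
In particular $S'\ne0$, and $S'=O(|z|^{\alpha-1})$ is locally integrable on $\R$.
Next,
\[
S=\alpha\,\frac{1-|\zeta|^2-2i\im\zeta}{|1+\zeta|^2},\qquad
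\rho\,|1+\zeta|=|z^\alpha-z_0| ,
\]
and $\rho\,\zeta(x)=|x|^\alpha e^{-i\theta\sgn x}$ for real $x$. This gives the
formulas for $\re S$, $A$ and $B$. The imaginary and real parts of
$2xS'=S^2-\alpha^2$ are $xB'=AB$ and $2xA'=A^2-B^2-\alpha^2$. As $B=xK$, these are
the last two identities in \eqref{eq:AB}.
\end{proof}

\section{Proof of Theorems \ref{thm:line} and \ref{thm:plane}}\label{sec:proof}

We check that both settings lead to the problem
\begin{equation}\label{eq:first}
\ph'=-\Hil f\quad\text{in }\mathcal D'(\R),\qquad f:=K\ph\in L^q(\R).
\end{equation}
Both reductions are routine and use nothing about $f$ except its integrability
\eqref{eq:Lq}.

\subsection{The problem on the line}\label{sub:line}
Let $\ph$ be as in Theorem \ref{thm:line}. For a Schwartz function $\psi$, the
function $|\xi|\widehat\psi$ is integrable and its second derivative is a finite
measure. Thus $\sup(1+x^2)|\hl\psi|$ is bounded by Schwartz seminorms of $\psi$,
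and \eqref{eq:weak1} extends by density to all Schwartz functions.

If $\widehat\psi$ vanishes near $0$, then $\Hil\psi$ is a Schwartz function and
$\hl\Hil\psi=-\psi'$. Testing with $\Hil\psi$ gives
\[
-\int_\R\ph\,\psi'=\int_\R f\,\Hil\psi=-\int_\R(\Hil f)\,\psi .
\]
So the Fourier transform of $\ph'+\Hil f$ is supported at the origin, and
$\ph+\int_0^x\Hil f$ is a polynomial. It belongs to $L_{\frac12}(\R)$, because
$\int_0^x\Hil f=O(|x|^{1-1/q})$ by (H1). It is therefore constant, and
\eqref{eq:first} holds.

\subsection{The problem on the half-plane}\label{sub:plane}
Let $\Phi$ be as in Theorem \ref{thm:plane}, with trace $\ph$, and let $\mu$ be the
finite measure $f\,dx$ on the real axis. Extend $\Phi$ to $\C$ as an even function
of $y$. Then \eqref{eq:weak2} says that $\Delta\Phi=-2\mu$, so
$W:=\Phi_x-i\Phi_y\in L^2(\C)$ satisfies $\partial_{\bar z}W=-\mu$. The function
$\Cau f=-\frac1{\pi z}*\mu$ solves the same equation, hence $W-\Cau f$ is entire.
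The mean value property on a disk of radius $R$ bounds its value at any point by
\[
\frac{\|W\|_{L^2}}{\sqrt\pi\,R}+\frac{2\|f\|_{L^1}}{\pi R}.
\]
Letting $R\to\infty$ we obtain
\begin{equation}\label{eq:grad}
\Phi_x-i\Phi_y=\Cau f\quad\text{in }\R^2_+ .
\end{equation}
As $y\downarrow0$, we have $\Phi(\cdot,y)\to\ph$ in $L^2_{loc}$ and, by (H1),
$\Phi_x(\cdot,y)\to-\Hil f$ in $L^q$. Thus \eqref{eq:first} holds.

\subsection{Conclusion}
Let $\alpha\neq1$. By Proposition \ref{prop:key} below, in either setting there is
$c\in\R$ such that $\ph=cA$ and $\Cau f=cS'$. Since $A=-\alpha\rho\,z_\rho$, this
proves Theorem \ref{thm:line}. In the second setting, \eqref{eq:grad} shows that
$\Phi-c\re S$ is constant, and its trace is zero. Hence
$\Phi=-c\alpha\rho\,\partial_\rho U_\rho$ by \eqref{eq:ric}, which proves Theorem
\ref{thm:plane}. \qed

\section{On the solutions of the first-order problem}\label{sec:ode}

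\begin{proposition}\label{prop:key}
If $\ph$ solves \eqref{eq:first}, there is $c\in\C$ such that $\Cau f=cS'$ in
$\R^2_+$ and $\ph=\re(cS)$ on $\R$. If $\alpha\ne1$, then $c$ is real.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Set $G:=\Cau f$. By (H1) and \eqref{eq:first}, the function $\ph$
is locally absolutely continuous, $G\in\mathcal H^q$, and
\begin{equation}\label{eq:bv}
G|_\R=\ph'+iK\ph .
\end{equation}
Then $xf=B\ph$ is locally absolutely continuous on $\R$, and \eqref{eq:AB} gives
\[
(xf)'=A\,K\ph+B\,\ph'=\im(SG)|_\R\quad\text{almost everywhere}.
\]
Since $S$ is bounded, $SG\in\mathcal H^q$. By (H2) and an integration by parts, for
$z\in\R^2_+$,
\[
S(z)G(z)=\frac1\pi\int_\R\frac{(tf(t))'}{t-z}\,dt
=\frac1\pi\int_\R\frac{t\,f(t)}{(t-z)^2}\,dt=G(z)+zG'(z).
\]
Here both integrals converge absolutely by H\"older's inequality. The boundary
terms at $t=\pm R$ are $O(|f(\pm R)|)$, so they tend to zero along a sequence
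$R\to\infty$, because $f\in L^q$. This proves \eqref{eq:ode}.

\textbf{Step 2.} Differentiating $2zS'=S^2-\alpha^2$ gives $(zS')'=S\,S'$. So $S'$
is a nowhere vanishing solution of \eqref{eq:ode}, and therefore $G=cS'$ for some
$c=a+ib\in\C$. The real and imaginary parts of \eqref{eq:bv} now read
\[
\ph=aA-bB+d,\qquad K\ph=aB'+bA',
\]
where $d\in\R$ is a constant of integration. Substituting the first identity into
the second and using \eqref{eq:AB}, we find
\[
d\,K=b\,(A'+KB)=b\,\frac{|S|^2-\alpha^2}{2x}\quad\text{on }\R\setminus\{0\}.
\]
The left-hand side is even and the right-hand side is odd, since $A$ is even and
$B$ is odd. Hence both vanish. In particular $d=0$, that is, $\ph=\re(cS)$.
Moreover, $|S(x)|=\alpha$ if and only if $\re\zeta(x)=0$, which for $x\ne0$ means
$\cos\frac{\pi\alpha}2=0$. So $b=0$ unless $\alpha=1$.
\end{proof}

\begin{remark}
The assumption $\alpha\neq1$ was used only to show that $b=0$. For $\alpha=1$ the
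same proof shows that $\ph$ is a linear combination of
$A=\frac{\rho^2-x^2}{\rho^2+x^2}$ and $B=\frac{2\rho x}{\rho^2+x^2}$, which
correspond to dilations and translations. Bounded functions satisfy
$\int_\R K\ph^2<+\infty$, so this recovers the known classification of bounded
solutions of \eqref{eq:lin} in the regular case \cite{DdM,CF}.
\end{remark}

\end{document}
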